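\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Clusters of critical points of a random plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading asymptotics of every factorial moment of the number of critical points of the random plane wave in a disc of radius $\rho\to0$. For $n\ge4$ the $n$-th factorial moment, and the probability of having exactly $n$ points, are asymptotic to positive multiples of $\rho^{d^2+2d-1}$, where $d=\lceil (n+2)/3\rceil$. For $n=3$ the order is $\rho^7\log(1/\rho)$. Hence the bound $O(\rho^{2n})$ conjectured by Beliaev, Cammarota and Wigman is false for $n=4$ and true for every other $n\ge 3$. We also replace all their upper bounds for pairs of critical points of given types by asymptotics with explicit constants. For a maximum and a minimum, where the known bound was $O(\rho^{12})$, the true order is $\rho^{41}$.
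\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The random plane wave}

The \emph{random plane wave} is the centred Gaussian field $\Psi$ on $\R^2$ with covariance
\[
\E[\Psi(z)\Psi(w)]=J_0(|z-w|).
\]
Berry \cite{Berry} proposed it as a local model for high energy Laplace eigenfunctions on chaotic domains. Its spectral measure is uniform on the unit circle. Thus $\Psi$ is stationary and isotropic, and almost surely it is a real analytic solution of
\begin{equation}\label{eq:helm}
\Delta\Psi+\Psi=0.
\end{equation}
Almost surely all its critical points are non-degenerate \cite[Proposition 6.5]{AW}. We are interested in how likely they are to form tight clusters.

\subsection{Critical points}

Let $\cN^c_\rho$ be the number of critical points of $\Psi$ in the disc $\cB(\rho)$ of radius $\rho$ centred at the origin. Let $\cN^{saddle}_\rho$, $\cN^{max}_\rho$, $\cN^{min}_\rho$ and $\cN^e_\rho$ count the saddles, maxima, minima and extrema. We write $(N)_n=N(N-1)\cdots(N-n+1)$.

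Beliaev, Cammarota and Wigman \cite[Theorem 1.2]{BCW} proved that
\[
\E[(\cN^c_\rho)_2]=\frac{\rho^4}{2^5\,3\sqrt3}+O(\rho^6),
\]
and that the main term comes from extremum-saddle pairs. They obtained the upper bound $O(\rho^7\log(1/\rho))$ for two extrema or two saddles, and the upper bound $O(\rho^{12})$, which they did not expect to be sharp, for a maximum and a minimum. They also conjectured \cite[Conjecture 1.4]{BCW} that for all $n\ge3$
\begin{equation}\label{eq:conj}
\E[(\cN^c_\rho)_n]=O(\rho^{2n}),\qquad \P(\cN^c_\rho=n)=O(\rho^{2n}).
\end{equation}

The two-point analysis was extended to general isotropic fields in \cite{BCW2}, and to all dimensions by Aza\"is and Delmas \cite{AD}. Ladgham and Lachi\`eze-Rey \cite{LL} showed that $\E[(\cN^e_\rho)_2]$ and $\E[(\cN^{saddle}_\rho)_2]$ are comparable to $\rho^7$ and $\rho^7\log(1/\rho)$ respectively. Work on higher moments has concentrated on their finiteness, proved by Beliaev, McAuley and Muirhead \cite{BMM} for the third moment, and by Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AL} in general. These results assume a non-degeneracy of the derivatives which is incompatible with \eqref{eq:helm}. To our knowledge, the bound $O(\rho^{12})$ has not been improved and \eqref{eq:conj} has remained open.

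Our first result completes the two-point picture. Put
\[
I_k=\iint_{\cB(1)^2}|z-w|^k\,dz\,dw=\frac{2\pi^2(k+1)!}{\Gamma(\frac k2+2)\Gamma(\frac k2+3)},
\qquad
\mathcal J=\E\left[\frac{(4Y_1^2+2\sqrt6\,Y_1Y_2-9Y_3^2)_+^3}{|Y_1|}\right],
\]
where the $Y_i$ are independent standard Gaussians and $x_\pm=\max(\pm x,0)$. Note that $0<\mathcal J<\infty$.

\begin{theorem}\label{thm:two}
As $\rho\to0$,
\begin{align}
&\E[\cN^{max}_\rho\cN^{min}_\rho]\sim\frac{\sqrt2\,I_{37}}{2^{66}\,3^{17}\,5^{10}\,7\,\pi^3}\,\rho^{41},\label{eq:mm}\\
&\E[(\cN^{saddle}_\rho)_2]\sim\frac{\sqrt2}{840\,\pi^2}\,\rho^7\log(1/\rho),\label{eq:ss}\\
&\E[(\cN^e_\rho)_2]\sim2\,\E[(\cN^{max}_\rho)_2]=2\,\E[(\cN^{min}_\rho)_2]\sim\frac{\mathcal J}{2^3\,3^8\,5^2\,7\,\pi^{3/2}}\,\rho^7.\label{eq:ee}
\end{align}
\end{theorem}

Our principal result deals with clusters of arbitrary size. These turn out to be modelled on the zeros of the harmonic polynomials
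\begin{equation}\label{eq:model}
z^d+p_{d-1}z^{d-1}+\dots+p_0-\alpha\bar z,\qquad w=(\alpha,p_0,\dots,p_{d-1})\in\R\times\CC^d.
\end{equation}
For $n\ge2$ set
\[
d^c(n)=\left\lceil\frac{n+2}3\right\rceil,\qquad d^{saddle}(n)=\left\lceil\frac{n+1}2\right\rceil .
\]
Let $V^c_n$ be the Lebesgue measure of the set of $w$ for which \eqref{eq:model}, with $d=d^c(n)$, has exactly $n$ zeros in the unit disc. Define $V^{saddle}_n$ in the same way, with $d=d^{saddle}(n)$ and counting only the zeros at which the Jacobian is positive. Finally, let
\[
\kappa_d=\frac{\sqrt2\;\Gamma(d+\frac32)}{\pi^{d+1/2}\,(2^dd!)^{2d+1}}\prod_{k=0}^{d-1}(2^kk!)^2 .
\]

\begin{theorem}\label{thm:main}
Let either $\star=c$ and $n\ge4$, or $\star=saddle$ and $n\ge3$. Put $d=d^\star(n)$. Then $0<V_n^\star<\infty$ and, as $\rho\to0$,
\begin{align}
\P(\cN^\star_\rho=n)&\sim\kappa_d\,V^\star_n\,\rho^{d^2+2d-1},\label{eq:prob}\\
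\E[(\cN^\star_\rho)_n]&\sim\kappa_d\Big(\sum_{j\ge n:\ d^\star(j)=d}(j)_n\,V^\star_j\Big)\rho^{d^2+2d-1}.\label{eq:mom}
\end{align}
For three critical points we have
\begin{equation}\label{eq:three}
\E[(\cN^c_\rho)_3]\sim6\,\P(\cN^c_\rho=3)\sim\frac{\sqrt2}{280\,\pi^2}\,\rho^7\log(1/\rho).
\end{equation}
\end{theorem}

Together with the cases $n=1,2$ from \cite{BCW}, this gives the following orders for $\E[(\cN^c_\rho)_n]$:
\[
\begin{array}{c|ccccccc}
n&1&2&3&4&5,6,7&8,9,10&11,12,13\\ \hline
\text{order}&\rho^2&\rho^4&\rho^7\log(1/\rho)&\rho^7&\rho^{14}&\rho^{23}&\rho^{34}
\end{array}
\]
The exponent grows like $n^2/9$, and seven critical points are as likely as five, up to a constant factor. We do not evaluate the volumes $V_n^\star$ in closed form, and we do not treat higher moments of $\cN^e_\rho$.

\begin{corollary}
Both estimates in \eqref{eq:conj} fail for $n=4$. Both hold for $n=3$ and for all $n\ge5$.
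\end{corollary}

\begin{proof}
For $n=3$ use \eqref{eq:three}. For $n=4$ the exponent is $7<8$. For $n\ge5$ we have $d\ge3$ and $n\le3d-2$, so that $d^2+2d-1-2n\ge(d-1)(d-3)\ge0$.
\end{proof}

\subsection{Outline of the proofs}

Theorem \ref{thm:two} is proved in Section \ref{sec:two} by the Kac-Rice formula. We use the observation from \cite{BCW} that the two Hessian determinants have opposite leading terms. In place of diagonalising the conditional covariance matrix we use Hermite interpolation, a form of the divided difference method (see \cite{BMM,GS}). It gives exact formulas for the two Hessians. These show that one linear combination of their entries is of size $r^5$ for points at distance $r$, which is the source of the exponent $41$.

Theorem \ref{thm:main} is proved in Section \ref{sec:high}, without using the $n$-point correlation function. On a small disc the complex gradient of $\Psi$ is close to a harmonic polynomial $p(z)-\alpha\bar z$. Khavinson and \'Swi\c{a}tek \cite{KS} proved that such a polynomial has at most $3d-2$ zeros if $\deg p=d\ge2$, and Geyer \cite{Geyer} proved that this bound is attained. Making the terms of degree less than $d$ as small on $\cB(\rho)$ as the term of degree $d$ has probability of order $\rho^{d^2+2d-1}$. For instance, the four solutions of $z^2=\bar z$ describe an extremum surrounded by three saddles, and this is the cluster that violates \eqref{eq:conj}.

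The main task is to show that there is no cheaper way to form a cluster. We first prove that the bound $3d-2$ survives the perturbation caused by \eqref{eq:helm}, even at degenerate zeros. The only remaining possibility is that the critical points lie along an almost straight curve. A reduction to one variable shows that this is negligible for $n\ge4$. For $n=3$ it produces the logarithm.

Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\section{Second factorial moments}\label{sec:two}

\subsection{On the Kac-Rice formula for pairs of critical points}

Let $h=r/2$, and let $H_\pm$ be the Hessians of $\Psi$ at $z_\pm=(\pm h,0)$. Let $\phi(r)$ be the density of $(\nabla\Psi(z_+),\nabla\Psi(z_-))$ at zero; we shall see that this vector is non-degenerate for small $r>0$. By the Kac-Rice formula (\cite[Theorems 6.3 and 6.4]{AW}, see also \cite[Section 3]{LL}) and isotropy, for small $\rho$ the expected number of ordered pairs of distinct critical points in $\cB(\rho)$ of types $i$ and $j$ is $\iint_{\cB(\rho)^2}K_2^{i,j}(|z-w|)\,dz\,dw$, where
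\begin{equation}\label{eq:KR}
K_2^{i,j}(r)=\phi(r)\,\E\Big[|\det H_+\det H_-|\,\mathbf 1_{\{H_+\text{ of type }i,\ H_-\text{ of type }j\}}\;\Big|\;\nabla\Psi(z_\pm)=0\Big].
\end{equation}

Put $f(x)=\Psi(x,0)$ and $g(x)=\partial_y\Psi(x,0)$. By \eqref{eq:helm},
\begin{equation}\label{eq:H}
H_\pm=\begin{pmatrix}f''&g'\\ g'&-f-f''\end{pmatrix}(\pm h).
\end{equation}
Let $\tilde f$ be the polynomial of degree at most five that matches $f,f',f''$ at $\pm h$. Let $\tilde g$ be the polynomial of degree at most three that matches $g,g'$ at $\pm h$. We define Gaussian vectors $\ell=(\ell_1,\dots,\ell_4)$ and $\xi=(W,A,B,D,S,T)$ by $W=(f(h)+f(-h))/2$ and
\begin{align*}
\tilde f'(x)&=\ell_1+\ell_2x+(x^2-h^2)\big(A+Bx+D(x^2-h^2)\big),\\
\tilde g(x)&=\ell_3+\ell_4x+(x^2-h^2)(S+Tx).
\end{align*}
The pair of gradients is a linear image of $\ell$, with Jacobian $r^2$. So the condition in \eqref{eq:KR} is $\ell=0$. Under this condition, differentiating and integrating the above formulas gives the exact identities
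\begin{equation}\label{eq:exact}
f''(\pm h)=\pm rA+\frac{r^2B}2,\qquad g'(\pm h)=\pm rS+\frac{r^2T}2,\qquad f(\pm h)=W\mp\frac{r^3A}{12}\pm\frac{r^5D}{60}.
\end{equation}

Let $\varphi_r$ be the density of $\xi$ given $\ell=0$, and let $\E_r$ be the corresponding expectation. The following lemma is proved in Appendix \ref{app:cov}.

\begin{lemma}\label{lem:cov}
For small $r$ the vector $(\ell,\xi)$ is non-degenerate and $\varphi_r(\xi)\le Ce^{-c|\xi|^2}$. As $r\to0$,
\[
r^2\phi(r)\to\frac4{\sqrt3\,\pi^2},
\]
and $\varphi_r$ converges uniformly to the centred Gaussian density $\varphi_0$ under which
\[
W,\quad A,\quad B+\tfrac1{48}W,\quad D+\tfrac5{48}A,\quad S,\quad T
\]
are independent, with variances $3^{-1}$, $2^{-7}$, $2^{-9}3^{-2}$, $2^{-15}3^{-2}$, $2^{-7}$, $2^{-9}3^{-2}$ respectively.
\end{lemma}

In particular, the limiting densities of $A$ and $W$ at zero are $8/\sqrt\pi$ and $\sqrt{3/(2\pi)}$.

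\subsection{Proof of Theorem \ref{thm:two}}

We find the asymptotics of \eqref{eq:KR} for each pair of types.

\medskip
\noindent{\bf Maximum-minimum two point function.}
By \eqref{eq:H} and \eqref{eq:exact}, the linear map from $\xi$ to the six entries of $(H_+,H_-)$ has Jacobian $r^3\cdot r^3\cdot r^5/30$. Substituting $H_\pm=\mp r^5M_\pm/30$, we get
\begin{equation}\label{eq:mmint}
K_2^{max,min}(r)=\phi(r)\,\frac{r^{39}}{30^9}\int_{M_+,M_->0}\det M_+\det M_-\;\varphi_r(\xi)\,dM_+\,dM_-,
\end{equation}
where the integral is over pairs of positive definite matrices. Let $\tau=\tr M_++\tr M_-$. All entries of $M_\pm$ are bounded by $\tau$, and $f(\pm h)=-\tr H_\pm=\pm r^5\tr M_\pm/30$. So \eqref{eq:exact} gives
\[
A,S=O(r^4\tau),\qquad B,T=O(r^3\tau),\qquad W=O(r^5\tau),\qquad D=\tau+5A/r^2=\tau+O(r^2\tau).
\]
Hence the integrand in \eqref{eq:mmint} is dominated by $C\tau^4e^{-c\tau^2}$, and
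\[
\varphi_r(\xi)\to\varphi_0(0,0,0,\tau,0,0)=\frac{2^{16}\,3^2\sqrt3}{(2\pi)^3\,\nu}\,e^{-\tau^2/2\nu^2},\qquad \nu=\frac{2^{-15/2}}3 .
\]
Write a symmetric matrix as $M=\left(\begin{smallmatrix}t/2+x&y\\ y&t/2-x\end{smallmatrix}\right)$. Then $dM=dt\,dx\,dy$, and the integral of $\det M$ over $x^2+y^2<t^2/4$ is $\pi t^4/32$. Also $\int_0^\tau t^4(\tau-t)^4dt=\tau^9/630$ and $\int_0^\infty\tau^9e^{-\tau^2/2\nu^2}d\tau=384\nu^{10}$. Therefore
\begin{equation}\label{eq:Kmm}
K_2^{max,min}(r)\sim\frac4{\sqrt3\pi^2}\cdot\frac{r^{37}}{30^9}\cdot\frac{\pi^2}{2^{10}\cdot630}\cdot\frac{2^{16}3^2\sqrt3}{(2\pi)^3}\cdot384\,\nu^9=\frac{\sqrt2\;r^{37}}{2^{66}\,3^{17}\,5^{10}\,7\,\pi^3}.
\end{equation}

\medskip
\noindent{\bf Extremum-extremum two point function.}
In \eqref{eq:exact} the two choices of sign are exchanged by $r\mapsto-r$. Hence $\det H_\pm=\mp rX+r^2Z$, where
\[
X=AW+O(r^2|\xi|^2),\qquad Z=Z_0+O(r^2|\xi|^2),\qquad Z_0=-A^2-S^2-BW/2 .
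\]
The determinants have the same sign exactly when $|X|<r|Z|$, and this is then the sign of $Z$. So $K_2^{e,e}$ and $K_2^{saddle,saddle}$ are equal to $r^2\phi(r)\,\E_r[(r^2Z_\pm^2-X^2)_+]$, with the signs $+$ and $-$ respectively.

Let us replace $(X,Z)$ by $(AW,Z_0)$. The old and new integrands both vanish unless $|AW|\le Cr|\xi|^2$, and on this set they differ by $O(r^3|\xi|^4)$. By dominated convergence the expectation changes by $o(r^3)$. Thus the two correlation functions are
\begin{equation}\label{eq:L}
r^5\phi(r)\big(L_\pm(r)+o(1)\big),\qquad L_\pm(r)=r^{-3}\,\E_r\big[(r^2(Z_0)_\pm^2-A^2W^2)_+\big].
\end{equation}
The substitution $A=ru/|W|$ gives
\begin{equation}\label{eq:L2}
L_\pm(r)=\int\frac{dW}{|W|}\int\big((Z_0)_\pm^2-u^2\big)_+\,\varphi_r(\xi)\,du\,dB\,dD\,dS\,dT .
\end{equation}
Since $(Z_0)_+\le|BW|/2$, dominated convergence applies to $L_+$, and
\[
L_+(r)\to\frac43\cdot\frac8{\sqrt\pi}\;\E_0\left[\frac{(-S^2-BW/2)_+^3}{|W|}\right]=\frac43\cdot\frac8{\sqrt\pi}\cdot\frac{\sqrt3\,\mathcal J}{(2^73^2)^3}.
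\]
In the last step we put $W=Y_1/\sqrt3$, $B=-W/48-2^{-9/2}Y_2/3$ and $S=2^{-7/2}Y_3$. By \eqref{eq:L},
\begin{equation}\label{eq:Kee}
K_2^{e,e}(r)\sim\frac{\mathcal J}{2^{14}\,3^7\,\pi^{5/2}}\,r^3 .
\end{equation}

\medskip
\noindent{\bf Saddle-saddle two point function.}
The region $|A|\le|W|$ contributes $\int\psi_r(W)\,dW/|W|$ to $L_-(r)$, where $\psi_r(W)$ is the inner integral in \eqref{eq:L2} restricted to $|u|\le W^2/r$. In this region $|Z_0|\le2(W^2+B^2+S^2)$, and so
\[
\psi_r(W)\le Ce^{-cW^2}\min(1,W^2/r).
\]
If $W\to0$ and $W^2/r\to\infty$, then $Z_0\to-S^2$, and dominated convergence gives
\[
\psi_r(W)\to\psi:=\frac43\cdot\frac8{\sqrt\pi}\sqrt{\frac3{2\pi}}\;\E_0[S^6],\qquad \E_0[S^6]=\frac{15}{2^{21}}.
\]
Given $\varepsilon>0$, we can therefore choose $\delta>0$ such that $|\psi_r(W)-\psi|\le\varepsilon$ for $\sqrt r/\delta\le|W|\le\delta$. The integral of $1/|W|$ over this range is $\log(1/r)+O_\delta(1)$, and the other values of $W$ contribute $O_\delta(1)$. So the region $|A|\le|W|$ contributes $(\psi+o(1))\log(1/r)$. The same argument, with the substitution $W=ru/|A|$, gives the same contribution from $|W|<|A|$. By \eqref{eq:L},
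\begin{equation}\label{eq:Kss}
K_2^{saddle,saddle}(r)\sim\frac{4}{\sqrt3\pi^2}\cdot2\psi\,r^3\log(1/r)=\frac{5\sqrt2}{2^{14}\pi^3}\,r^3\log(1/r).
\end{equation}

We now integrate \eqref{eq:Kmm}, \eqref{eq:Kee} and \eqref{eq:Kss} over $\cB(\rho)^2$, using $I_3=2^{11}\pi/525$. This gives \eqref{eq:mm}, \eqref{eq:ss} and the asymptotics of $\E[(\cN^e_\rho)_2]$. The rest of \eqref{eq:ee} follows from the symmetry $\Psi\mapsto-\Psi$ and the identity $(\cN^e_\rho)_2=(\cN^{max}_\rho)_2+(\cN^{min}_\rho)_2+2\cN^{max}_\rho\cN^{min}_\rho$. \qed

\section{Higher factorial moments}\label{sec:high}

\subsection{On the critical points of a solution of the Helmholtz equation in a small disc}

This subsection is deterministic. We identify $\R^2$ with $\CC$ and write $\partial=(\partial_x-i\partial_y)/2$. By a \emph{wave gradient} we mean a function
\[
F=2\partial u=u_x-iu_y,
\]
where $u$ is a real solution of $\Delta u+\lambda^2u=0$ on $\CC$ for some $0<\lambda\le1$. This class is preserved by translations, by multiplication by real constants, and by $F\mapsto F(s\,\cdot)$ for $0<s\le1$.

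The Jacobian of $F$ is minus the Hessian determinant of $u$, so we refer to zeros of $F$ with positive Jacobian as saddles. We say that $F$ is \emph{Morse} if its Jacobian is non-zero at every zero. Put
\[
\|F\|=\sup_{\cB(2)}|F|,\qquad a=-\bar\partial F(0)=\frac{\lambda^2u(0)}2\in\R,\qquad c_k=\frac{\partial^kF(0)}{k!}\in\CC .
\]
Interior elliptic estimates give $\|F\|_{C^q(\cB(1))}\le C_q\|F\|$, uniformly in $\lambda$.

\begin{lemma}\label{lem:taylor}
Let $d\ge1$, $q\ge0$, $R\ge1$ and $0<s\le1/R$. Put
\[
M_d(s)=\max\{|a|s,\ |c_0|,\ |c_1|s,\ \dots,\ |c_{d-1}|s^{d-1}\}.
\]
Then every wave gradient satisfies
\[
\Big\|F(sz)-\Big(\sum_{k=0}^dc_ks^kz^k-as\bar z\Big)\Big\|_{C^q(\cB(R))}\le C_{d,q,R}\big(s^2M_d(s)+s^{d+1}\|F\|\big).
\]
\end{lemma}

\begin{proof}
The remainder in the Taylor expansion of degree $d$ accounts for the last term. It remains to consider the monomials $z^k\bar z^l$ with $k+l\le d$, $l\ge1$ and $(k,l)\ne(0,1)$. Their coefficients in $F$ are multiples of $\partial^{k+1}\bar\partial^lu(0)$. We apply $\partial\bar\partial u=-\lambda^2u/4$ repeatedly and use that $u$ is real. If $l\ne k+1$, the coefficient is $O(|c_j|)$ with $j=|k+1-l|-1\le k+l-2$. If $l=k+1$, it is $O(|a|)$, and $k+l\ge3$. In both cases the corresponding coefficient of $F(sz)$ is $O(s^2M_d(s))$.
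\end{proof}

Below, $F_i\to P$ means locally uniform convergence of all derivatives. We say that \emph{at most $k$ zeros merge at $z_0$} if there is no subsequence along which $F_i$ has $k+1$ distinct zeros tending to $z_0$. If $P$ has finitely many zeros, then by compactness the sum of such bounds over these zeros bounds the number of zeros of $F_i$ in any fixed disc, for large $i$.

We need a stable form of the theorem of Khavinson and \'Swi\c{a}tek. It is proved in Appendix \ref{app:KS}.

\begin{lemma}\label{lem:KS}
Let $P(z)=p(z)-\alpha\bar z$, where $p$ is a holomorphic polynomial of degree $m\ge2$ and $\alpha\ne0$. If $F_i:\CC\to\CC$ are smooth and $F_i\to P$, then in any fixed disc $F_i$ has at most $3m-2$ zeros for all large $i$.
\end{lemma}

For $\alpha=0$ this fails in general, since a smooth perturbation of $z^m$ can have $m^2$ zeros. However, it remains true for wave gradients.

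\begin{lemma}\label{lem:split}
Let $F_i$ be wave gradients with $F_i\to p$, where $p$ is a holomorphic polynomial with a zero of order $m\ge1$ at $z_0$. Then at most $3m-2$ zeros merge at $z_0$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=1$ follows from the inverse function theorem. Let $m\ge2$, and suppose that $3m-1$ distinct zeros of $F_i$ tend to $z_0$. Translate $F_i$ so that one of them is the origin, and let $r_i>0$ be the largest of their moduli. The norms $\|F_i\|$ are bounded, and the coefficients of $F_i$ satisfy $c_0=0$, $a\to0$, $c_k\to0$ for $k<m$, and $c_m\to p_m\ne0$. Hence
\[
s_i=\max\Big\{r_i,\ |a|^{1/(m-1)},\ |c_k|^{1/(m-k)}\ (1\le k<m)\Big\}\to0 .
\]
Pass to a subsequence along which this maximum is always attained by the same entry. Since $M_m(s_i)\le s_i^m$, Lemma \ref{lem:taylor} shows that along a further subsequence
\[
s_i^{-m}F_i(s_iz)\to P(z)=p_mz^m+\dots+p_1z-\alpha\bar z .
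\]
The functions on the left are wave gradients with at least $3m-1$ zeros in the closed unit disc. By Lemma \ref{lem:KS} we must have $\alpha=0$.

By the choice of $s_i$, either $P$ has a zero on the unit circle, or $|p_k|=1$ for some $k<m$. In both cases $P\ne p_mz^m$. As $P(0)=0$, the orders $m_j$ of the zeros of $P$ are all less than $m$. The induction hypothesis now allows at most $\sum_j(3m_j-2)<3m-1$ zeros, a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Let $d\ge2$, $L\ge1$ and $0<s\le1$. Let $F$ be a Morse wave gradient with $\|F\|\le L$ and $|a|\le s^{d-1}$. Suppose that $\cB(s)$ contains at least $3d-4$ zeros of $F$, or at least $2d-2$ saddles. Then
\[
|c_k|\le C_{d,L}\,s^{d-k},\qquad0\le k\le d .
\]
\end{proposition}

\begin{proof}
The case $k=d$ is clear. If the claim fails, there are $F_i$ and $s_i$ satisfying the hypotheses with $M_d(s_i)/s_i^d\to\infty$. Since $M_d(s_i)$ is bounded, $s_i\to0$. Moreover $|a|s_i$ and $|c_d|s_i^d$ are $o(M_d(s_i))$. By Lemma \ref{lem:taylor}, a subsequence of $F_i(s_iz)/M_d(s_i)$ converges to a non-zero holomorphic polynomial $p$ of degree $m\le d-1$. This polynomial has a zero in the closed unit disc, so $m\ge1$.

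Take $R>1$ such that $\cB(R)$ contains all zeros of $p$. By Lemma \ref{lem:split}, for large $i$ the rescaled functions have at most $3m-2\le3d-5$ zeros in $\cB(R)$. Their winding number along $\partial\cB(R)$ is $m$, so the number of saddles exceeds the number of other zeros by $m$. Hence there are at most $2m-1\le2d-3$ saddles. This contradicts the hypothesis.
\end{proof}

\subsection{Critical points along a curve}

From now on we fix $\star\in\{c,saddle\}$ and $n\ge2$, and constants may depend on $n$. Put
\[
d=d^\star(n),\qquad m=\begin{cases}n,&\star=c,\\ 2n-1,&\star=saddle,\end{cases}\qquad \gamma=d^2+2d-1,\qquad\beta=1+\sum_{k=0}^d(m-k).
\]
Then $d\ge2$. We have $n\ge3d-4$ if $\star=c$, and $n\ge2d-2$ if $\star=saddle$. In both cases $m\ge3d-4\ge d$. Furthermore,
\begin{equation}\label{eq:beta}
\beta\ge\gamma+1\qquad\text{if }m\ge4 .
\end{equation}
Indeed, $\beta-\gamma=3m-9$ for $d=2$, and $\beta-\gamma\ge(3d^2-7d-4)/2\ge1$ for $d\ge3$.

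Consider $F=2\partial\Psi$. The operator $2\partial$ multiplies the wave $e^{i(x\cos\theta+y\sin\theta)}$ by $ie^{-i\theta}$. By the spectral representation, the variables $g_k=(2\partial)^k\Psi(0)$ are therefore independent, $g_0$ is a standard real Gaussian, and for $k\ge1$ the density of $g_k$ on $\CC$ is $e^{-|z|^2}/\pi$. The coefficients of $F$ are
\begin{equation}\label{eq:coef}
a=\frac{g_0}2,\qquad c_k=\frac{g_{k+1}}{2^kk!}.
\end{equation}
Let $v=(a,c_0,\dots,c_d)\in\R\times\CC^{d+1}$. For such vectors $|\cdot|$ denotes the largest modulus of a coordinate. Gaussian regression gives
\[
F=F_v+G,\qquad F_v=\E[F\,|\,v].
\]
Both terms are wave gradients with $\lambda=1$. The first is real-linear in $v$. The second is independent of $v$, its coefficients $a,c_0,\dots,c_d$ vanish, and $\|G\|$ has a Gaussian tail. The rotation
\begin{equation}\label{eq:rot}
F(z)\mapsto e^{i\theta}F(e^{i\theta}z)
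\end{equation}
fixes $a$ and multiplies $c_k$ by $e^{i(k+1)\theta}$. By isotropy it commutes with the map $v\mapsto F_v$.

\begin{proposition}\label{prop:vol}
Fix a wave gradient $G$ with $\lambda=1$ and $\|G\|\le1$, whose coefficients $a,c_0,\dots,c_d$ vanish. Let $0<\rho\le s\le1$. Let $\Omega$ be the set of $v$ with $|v|\le1$ and $|a|\le s^{d-1}$ for which $F_v+G$ is Morse and has at least $n$ zeros (saddles, if $\star=saddle$) in $\cB(\rho)$. Let $\Omega'$ be the part of $\Omega$ where $|a|>(s/2)^{d-1}$. Then, with $C$ independent of $G$, $\rho$ and $s$:
\begin{enumerate}
\item[(i)] $\operatorname{Vol}\Omega\le Cs^\gamma$;
\item[(ii)] $\operatorname{Vol}\Omega'\le Cs^\gamma(\rho/s)^\beta$;
\item[(iii)] if $\star=saddle$, $v\in\Omega'$ and $\rho\le s/C$, then $F_v+G$ has at least three zeros in $\cB(\rho+C\rho^2/s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key} we have $|c_k|\le Cs^{d-k}$ on $\Omega$. This gives (i), because $d-1+2\sum_{k=0}^d(d-k)=\gamma$.

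Let $\eta>0$ be a small constant. In Steps 1--3 the other constants do not depend on $\eta$. Put $h=\eta s$ and $t=\rho/h$. In view of (i), we may assume that $t\le\eta$.

\smallskip
\emph{Step 1: rescaling.} Fix $a$ with $(s/2)^{d-1}<|a|\le s^{d-1}$. We use $b_k=c_kh^{k-1}/a$ as coordinates in place of $c_k$, and set
\[
\Phi(z,b)=\frac{(F_v+G)(hz)}{ah}=\sum_{k=0}^db_kz^k-\bar z+E(z,b).
\]
For every $b\in\CC^{d+1}$ we have $M_d(h)\le|a|h(1+|b|)$ and $\|F_v+G\|\le C|a|h^{1-d}(1+|b|)$. Lemma \ref{lem:taylor} gives
\[
\|E(\cdot,b)\|_{C^{m+1}(\cB(1))}\le C\eta(1+|b|).
\]
Since $E$ is real-affine in $b$, its first derivatives in $b$ are also $O(\eta)$ in $C^{m+1}(\cB(1))$.

Now let $v\in\Omega'$. Then $|b_k|\le C\eta^{k-1}$ for $k\ge1$. As $\Phi(0,b)=b_0$ and $\Phi$ has a zero in $\cB(t)$, we get $|b_0|\le Ct(1+\eta|b_0|)$, and hence
\begin{equation}\label{eq:b0}
|b_0|\le Ct .
\end{equation}
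Two distinct zeros $z_1,z_2\in\cB(t)$ satisfy $|b_1(z_1-z_2)-\overline{(z_1-z_2)}|\le C\eta|z_1-z_2|$, so $|b_1|=1+O(\eta)$. We split $\Omega'$ into $O(1/\eta)$ parts according to $\arg b_1$, and apply a rotation \eqref{eq:rot} to each part. Rotations preserve volume and the assumptions on $G$. It is therefore enough to consider those $v\in\Omega'$ for which $b$ lies in the polydisc
\[
\Pi=\{b:\ |b-(0,1,0,\dots,0)|\le C\eta\}.
\]

\emph{Step 2: reduction to one variable.} For all $b\in\Pi$ we have $\Phi(x+iy,b)=2iy+O(\eta)$ in $C^{m+1}(\cB(1))$. So for $|x|\le1/2$ the equation $\Im\Phi=0$ has a unique solution $y=y(x,b)$ in $[-1/2,1/2]$. Put
\[
\chi(x,b)=\Re\Phi(x+iy(x,b),b).
\]
As functions of $x$, both $y$ and $\chi$ are $O(\eta)$ in $C^{m+1}$. If $\omega$ denotes $x$ or any real coordinate of $b$, implicit differentiation gives
\begin{equation}\label{eq:impl}
\partial_\omega\chi=\Re\partial_\omega\Phi-\frac{\Re\partial_y\Phi}{\Im\partial_y\Phi}\,\Im\partial_\omega\Phi\qquad\text{at }z=x+iy(x,b).
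\end{equation}
The zeros of $\Phi$ in $\cB(t)$ lie on the graph of $y(\cdot,b)$, above zeros of $\chi$. By \eqref{eq:impl} with $\omega=x$, the Jacobian of $\Phi$ there has the sign of $\partial_x\chi$. Hence between any two saddles there is another zero on the graph.

This proves (iii). Indeed, $|\partial_x^2y|\le1$, so the additional zero is within $t^2$ of the segment joining two saddles in $\cB(t)$. It also shows that, for either value of $\star$ and $v\in\Omega'$, the function $\chi(\cdot,b)$ has at least $m$ zeros in $[-t,t]$. By Rolle's theorem,
\begin{equation}\label{eq:rolle}
|\partial_x^k\chi(0,b)|\le Ct^{m-k},\qquad0\le k\le d .
\end{equation}

\emph{Step 3: change of variables.} Since $\Re\partial_y\Phi=O(\eta)$ in $C^m$, formula \eqref{eq:impl} gives
\[
\frac{\partial\chi}{\partial\Re b_k}=x^k+O(\eta),\qquad\frac{\partial\chi}{\partial\Im b_k}=O(\eta)
\]
in $C^d([-1/2,1/2])$, uniformly on $\Pi$. Hence the map $\Theta:\Pi\to\CC^{d+1}$ given by
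\[
\Theta(b)=\Big(\frac{\partial_x^k\chi(0,b)}{k!}+i\Im b_k\Big)_{0\le k\le d}
\]
has differential $\mathrm{Id}+O(\eta)$. As $\Pi$ is convex, for small $\eta$ this map is injective, with Jacobian at least $1/2$. By \eqref{eq:b0} and \eqref{eq:rolle}, it sends the points $b$ that come from $\Omega'$ into a box of volume $Ct\prod_{k=0}^dt^{m-k}=Ct^\beta$. So these points form a set of volume at most $Ct^\beta$.

\smallskip
We now fix $\eta$. Returning from $b$ to $(c_0,\dots,c_d)$ multiplies volume by $\prod_{k=0}^d(|a|h^{1-k})^2\le Cs^{d(d+1)}$. Integration over $a$ gives a further factor $Cs^{d-1}$, and (ii) follows.
\end{proof}

Let us turn these volume bounds into probability bounds. Let $\Lambda$ be the least number of the form $2^j$, $j\ge0$, with $\Lambda\ge\max(|v|,\|G\|)$. Define the random scale
\[
\sigma=(|a|/\Lambda)^{1/(d-1)}\in[0,1].
\]
On the event $\Lambda=2^j$ we condition on $G$ and apply Proposition \ref{prop:vol} to $2^{-j}F$. This multiplies the volume bounds by $2^{j(2d+3)}$. The density of $v$ is bounded. Moreover, if $j\ge1$, then either $|v|>2^{j-1}$, where this density is at most $Ce^{-c4^j}$, or $\|G\|>2^{j-1}$, which has probability at most $Ce^{-c4^j}$. Consequently, for $\rho\le s\le1$ and $j\ge0$,
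\begin{align}
\P(\cN^\star_\rho\ge n,\ \sigma\le s,\ \Lambda=2^j)&\le C2^{-j}s^\gamma,\label{eq:P1}\\
\P(\cN^\star_\rho\ge n,\ s/2<\sigma\le s,\ \Lambda=2^j)&\le C2^{-j}s^\gamma(\rho/s)^\beta.\label{eq:P2}
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}

Except in the last part of the proof, we assume that $\star=c$ and $n\ge4$, or that $\star=saddle$ and $n\ge3$. Thus \eqref{eq:beta} applies.

\medskip
\noindent{\bf Upper bound.}
Let $K\ge1$. Summing \eqref{eq:P2} over the dyadic values $s=2^{-l}>K\rho$, we get
\[
\P(\cN^\star_\rho\ge n,\ \sigma>K\rho,\ \Lambda=2^j)\le C2^{-j}\rho^\gamma/K .
\]
The case $K=1$, together with \eqref{eq:P1} for $s=\rho$, gives $\P(\cN^\star_\rho\ge n,\ \Lambda=2^j)\le C2^{-j}\rho^\gamma$. Summing over $j$, we obtain
\begin{equation}\label{eq:upper}
\P(\cN^\star_\rho\ge n)\le C\rho^\gamma,\qquad\P\big(\cN^\star_\rho\ge n,\ \max(\Lambda,\sigma/\rho)>K\big)\le C\rho^\gamma/K .
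\end{equation}
Introduce the rescaled coefficients $w=(\alpha,p_0,\dots,p_{d-1})$ by
\[
a=\rho^{d-1}\alpha,\qquad c_k=\rho^{d-k}p_k\quad(0\le k<d).
\]
Suppose that $\cN_\rho^\star\ge n$, $\max(\Lambda,\sigma/\rho)\le K$ and $K\rho\le1$. Then Proposition \ref{prop:key}, applied to $F/\Lambda$ with $s=K\rho$, shows that $|w|\le CK^{d+1}$. Hence \eqref{eq:upper} implies
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\ \limsup_{\rho\to0}\ \rho^{-\gamma}\,\P(\cN^\star_\rho\ge n,\ |w|>K)=0 .
\end{equation}

\medskip
\noindent{\bf The main term.}
Let $\varpi$ be the density of $(a,c_0,\dots,c_{d-1})$. The change of variables to $w$ has Jacobian $\rho^\gamma$, so
\begin{equation}\label{eq:main}
\rho^{-\gamma}\P(\cN^\star_\rho=n,\ |w|\le K)=\int_{|w|\le K}\varpi(\rho^{d-1}\alpha,\rho^dp_0,\dots,\rho p_{d-1})\,\P(\cN^\star_\rho=n\,|\,w)\,dw .
\end{equation}
For fixed $w$, $c_d$ and $G$, Lemma \ref{lem:taylor} gives
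\[
\rho^{-d}F(\rho z)\to P(z)=c_dz^d+p_{d-1}z^{d-1}+\dots+p_0-\alpha\bar z .
\]
For almost every $p_0$ the zeros of $P$ are non-degenerate, by Sard's theorem, and none of them lies on the unit circle. For such $p_0$ and small $\rho$, the number $\cN^\star_\rho$ equals the number $N^\star(P)$ of zeros of $P$ in $\cB(1)$ (those with positive Jacobian, if $\star=saddle$). By bounded convergence, \eqref{eq:main} tends to
\[
\varpi(0)\;\E\big[\operatorname{Vol}\{w:\ |w|\le K,\ N^\star(P)=n\}\big],
\]
where the expectation is over $c_d$. A rotation \eqref{eq:rot} followed by division by $|c_d|$ brings $P$ to the form \eqref{eq:model}. Thus, as $K\to\infty$, the last expression increases to $\varpi(0)\,\E[|c_d|^{2d+1}]\,V^\star_n$. By \eqref{eq:coef},
\[
\varpi(0)=\sqrt{\frac2\pi}\;\prod_{k=0}^{d-1}\frac{(2^kk!)^2}\pi,\qquad\E\big[|c_d|^{2d+1}\big]=\frac{\Gamma(d+\frac32)}{(2^dd!)^{2d+1}},
\]
and the product of these numbers is $\kappa_d$. Now \eqref{eq:upper} shows that $V^\star_n<\infty$, and \eqref{eq:tight} shows that $\rho^{-\gamma}\P(\cN^\star_\rho=n)\to\kappa_dV_n^\star$.

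\medskip
\noindent{\bf Positivity.}
By Geyer's theorem \cite[Corollary 2 and its proof]{Geyer}, there is a polynomial $p$ of degree $d$ such that $p(z)-\bar z$ has exactly $3d-2$ zeros, all non-degenerate. Its winding number along a large circle is $d$, so $2d-1$ of these zeros have positive Jacobian. Recall that $n\le3d-2$ if $\star=c$, and $n\le2d-1$ if $\star=saddle$.

Choose a point whose distances to the zeros are all different. Some disc centred at this point contains exactly $n$ zeros of the required kind and has no zeros on its boundary. A translation, a dilation, a rotation \eqref{eq:rot} and multiplication by a positive constant take this disc to $\cB(1)$ and the polynomial to the form \eqref{eq:model}. The count is unchanged under small changes of $w$. Hence $V^\star_n>0$, and \eqref{eq:prob} is proved.

\medskip
\noindent{\bf Factorial moments.}
By \eqref{eq:upper}, applied with a sufficiently large $J>n$ in place of $n$, we have $\P(\cN^\star_\rho\ge J)=o(\rho^{2\gamma})$. All moments of $\cN^c_1$ are finite by Lemma \ref{lem:finite} below. The Cauchy-Schwarz inequality therefore gives
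\[
\E[(\cN^\star_\rho)_n]=\sum_{n\le j<J}(j)_n\,\P(\cN^\star_\rho=j)+o(\rho^\gamma).
\]
Applying \eqref{eq:prob} to each term, we obtain \eqref{eq:mom}.

\medskip
\noindent{\bf Three critical points.}
We have just shown that $\E[(\cN_\rho^{saddle})_3]$ and $\E[(\cN^c_\rho)_4]$ are $O(\rho^7)$. For integers $N\ge0$ we have $0\le(N)_k-k!\,\mathbf 1_{\{N=k\}}\le(N)_{k+1}$. Hence, by \eqref{eq:ss},
\begin{equation}\label{eq:2s}
\P(\cN^{saddle}_\rho\ge2)\sim\frac{\sqrt2}{1680\,\pi^2}\,\rho^7\log(1/\rho),
\end{equation}
and to prove \eqref{eq:three} it suffices to show that $\P(\cN^c_\rho\ge3)$ has the same asymptotics.

Among three critical points there are two saddles or two extrema. So \eqref{eq:ee} gives
\[
\P(\cN^c_\rho\ge3)\le\P(\cN^{saddle}_\rho\ge2)+O(\rho^7).
\]
For the lower bound take $\star=saddle$ and $n=2$, so that $d=2$ and $\gamma=7$. Fix $\varepsilon>0$, and let $K=K(\varepsilon)$ be large. If $\cN^{saddle}_\rho\ge2$ and $\sigma>K\rho$, then Proposition \ref{prop:vol}(iii), applied to $F/\Lambda$ with $s=\sigma$, gives $\cN^c_{(1+\varepsilon)\rho}\ge3$. Using \eqref{eq:P1} with $s=K\rho$ for the remaining values of $\sigma$, we get
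\[
\P(\cN^c_{(1+\varepsilon)\rho}\ge3)\ge\P(\cN^{saddle}_\rho\ge2)-C(K\rho)^7 .
\]
We combine this with \eqref{eq:2s}, let $\rho\to0$, and then let $\varepsilon\to0$. \qed

\appendix

\section{Zeros of perturbed harmonic polynomials}\label{app:KS}

Here we prove Lemma \ref{lem:KS}. The idea of combining the argument principle with Fatou's theorem is due to Khavinson and \'Swi\c{a}tek \cite{KS}. We have to keep track of the multiplicities of degenerate zeros as well, and we do this by counting parabolic petals. The indices of such zeros were studied by Luce and S\`ete \cite{LS}, and the symmetry of the petals used below is familiar in antiholomorphic dynamics.

We use Fatou's theorem in the following form \cite[\S\S8 and 10]{Milnor}. Let $Q$ be a polynomial of degree at least two. Every attracting fixed point of $Q$ is the limit of the orbit of a critical point. If $Q(z)=z+bz^\mu+\dots$ with $b\ne0$ and $\mu\ge2$, call the $\mu-1$ unit vectors $e$ with $be^{\mu-1}<0$ \emph{attracting directions}. For each of them there is a critical point $\zeta$ such that the iterates $Q^{\circ k}(\zeta)$ are non-zero, tend to $0$, and satisfy $Q^{\circ k}(\zeta)/|Q^{\circ k}(\zeta)|\to e$.

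\begin{proof}[Proof of Lemma \ref{lem:KS}]
We may assume that $\alpha=1$. The zeros of $P$ are the fixed points of $f(z)=\overline{p(z)}$. They are fixed by $Q=f\circ f$, which is a holomorphic polynomial of degree $m^2$, so there are finitely many of them. Since $Q'(\zeta)=\overline{p'(f(\zeta))}\,p'(\zeta)$,
\begin{equation}\label{eq:crit}
Q'(\zeta)=0\quad\text{implies}\quad p'(\zeta)=0\ \text{ or }\ p'(f(\zeta))=0 .
\end{equation}
For a zero $z_0$ of $P$, let $\iota$ be the winding number of $P$ around $z_0$. Let $\nu$ be the number of distinct zeros of $p'$ whose $Q$-orbit tends to $z_0$. Summing over $z_0$, we have $\sum\iota=m$ and $\sum\nu\le m-1$. So it suffices to prove that at most $\iota+2\nu$ zeros merge at $z_0$.

If $|p'(z_0)|\ne1$, the zero is non-degenerate and at most one zero merges there. If $|p'(z_0)|>1$, then $\iota=1$. If $|p'(z_0)|<1$, then $\iota=-1$ and $z_0$ is attracting for $Q$. In this case $\nu\ge1$, by Fatou's theorem, \eqref{eq:crit} and the identity $f\circ Q=Q\circ f$. The claim holds in both cases.

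Let $|p'(z_0)|=1$. After a translation and a rotation \eqref{eq:rot} we may assume that $z_0=0$ and $p(z)=z+O(z^2)$. Then $P(x+iy)=2iy+O(|z|^2)$. Near the origin, $\Im P=0$ is an analytic curve $z(x)=x+iy(x)$ with $y(x)=O(x^2)$. Put $\chi(x)=P(z(x))$, which is real and $O(x^2)$. On this curve $f(z)=z+\chi$, and so
\[
Q(z)=f(z+\chi)=f(z)+\overline{p'(z)}\,\chi+O(\chi^2)=z+(2+O(x))\chi(x).
\]
As $Q$ is not the identity, $\chi(x)=bx^\mu+\dots$ with $b\in\R\setminus\{0\}$ and $\mu\ge2$, and then $Q(z)=z+2bz^\mu+\dots$.

Applying the same construction to $F_i$, we obtain real functions $\chi_i$ that converge to $\chi$ in $C^\mu$ near $0$, and whose zeros correspond to those of $F_i$. By Rolle's theorem, at most $\mu$ zeros merge at the origin.

In the positively oriented coordinates $(x,y')=(x,\Im P)$ we have $P=\chi(x)+O(y')+iy'$, with a real error term. Hence $\iota=0$ if $\mu$ is even, and $\iota=\operatorname{sign}b$ if $\mu$ is odd. In each case exactly $1-\iota$ of the directions $\pm1$ are attracting for $Q$. Since $b$ is real, the attracting directions split into
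\[
\frac{(\mu-1)+(1-\iota)}2=\frac{\mu-\iota}2
\]
classes $\{e,\bar e\}$. If the $Q$-orbit of $\zeta$ tends to $0$ in direction $e$, then that of $f(\zeta)$ does so in direction $\bar e$, because $f(z)=\bar z+O(|z|^2)$. By Fatou's theorem and \eqref{eq:crit}, for each class there is a zero of $p'$ whose orbit tends to $0$ in a direction from this class. Different classes give different zeros of $p'$. Thus $\mu\le\iota+2\nu$, as required.
\end{proof}

\section{Finiteness of moments}

The results of \cite{GS,AL} do not cover $\Psi$, so we give a direct argument. It uses the standard combination of stability under perturbation, polynomial approximation and B\'ezout's theorem.

\begin{lemma}\label{lem:finite}
We have $\P(\cN^c_1>k^2)\le Ce^{-ck}$ for $k\ge1$. In particular, all moments of $\cN_1^c$ are finite.
\end{lemma}

\begin{proof}
Every derivative of $\Psi$ has variance at most one. Hence
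\[
M=\sum_{i,j\ge0}\frac{4^{i+j}}{i!\,j!}\,|\partial_x^i\partial_y^j\Psi(0)|
\]
has finite mean. If $\Psi_k$ is the Taylor polynomial of degree $k$, then on $\cB(2)$ we have $\|\Psi\|_{C^3}\le CM$ and $\|\Psi-\Psi_k\|_{C^2}\le CM(2/3)^k$. Let $k$ be large and put $\varepsilon=(2/3)^{k/7}$. By the one-point Kac-Rice formula, the expected number of critical points in $\cB(1)$ whose Hessian $H$ satisfies $|\det H|<\varepsilon$ is $O(\varepsilon)$. So, outside an event of probability $O(\varepsilon)$, there are no such points and $M\le1/\varepsilon$.

In that case $\|H^{-1}\|\le C\varepsilon^{-2}$ and $|\nabla\Psi_k|\le C\varepsilon^6$ at every critical point in $\cB(1)$. On the disc of radius $c\varepsilon^3$ around such a point, the Hessians of $\Psi$ and $\Psi_k$ differ from $H$ by at most $1/(2\|H^{-1}\|)$. By the contraction principle, $\Psi$ has no other critical point in this disc, and $\Psi_k$ has a non-degenerate critical point within $C\varepsilon^4$ of its centre. These critical points of $\Psi_k$ are distinct, and by B\'ezout's theorem there are at most $(k-1)^2$ of them.
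\end{proof}

\section{The limiting covariance matrix}\label{app:cov}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
As $r\to0$, the Hermite interpolants converge to the Taylor polynomials. So, almost surely,
\[
\ell\to(f',f'',g,g')(0),\qquad\xi\to\Big(f,\frac{f'''}2,\frac{f^{(4)}}6,\frac{f^{(5)}}{24},\frac{g''}2,\frac{g'''}6\Big)(0).
\]
Since these vectors are jointly Gaussian, their covariance matrices converge too. It remains to describe the limit. All derivatives below are taken at $0$.

The stationary processes $f$ and $g$ are independent, by the symmetry $y\mapsto-y$. Their spectral measures are the images of $d\theta/2\pi$ and $\sin^2\theta\,d\theta/2\pi$ under $\theta\mapsto\cos\theta$. The monic orthogonal polynomials of degree $k\ge1$ for these measures are the Chebyshev polynomials $2^{1-k}\cos k\theta$ and $2^{-k}\sin((k+1)\theta)/\sin\theta$. Their squared norms are $2^{1-2k}$ and $2^{-1-2k}$. Hence the limit of $(\ell,\xi)$ is non-degenerate, and the variables
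\[
f'''+\tfrac34f',\quad f^{(4)}+f''+\tfrac18f,\quad f^{(5)}+\tfrac54f'''+\tfrac5{16}f',\quad g''+\tfrac14g,\quad g'''+\tfrac12g'
\]
have variances $2^{-5},2^{-7},2^{-9},2^{-5},2^{-7}$. They are independent of each other and of $(f,f',f'',g,g')$.

The variables $f',f'',g,g'$ are independent, with variances $\frac12,\frac38,\frac12,\frac18$. Their joint density at zero is $4/(\sqrt3\pi^2)$, and this is the limit of $r^2\phi(r)$. Given that they vanish, $f$ has variance $1-\frac{1/4}{3/8}=\frac13$, and the five variables above become
\[
2A,\qquad6B+\tfrac18W,\qquad24D+\tfrac52A,\qquad2S,\qquad6T .
\]
This is the stated description of $\varphi_0$. The bound on $\varphi_r$ and its uniform convergence follow from the convergence of the covariance matrices to a non-degenerate limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Ancona and T.~Letendre. Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields. Preprint, 2023.

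\bibitem{AD} J.-M.~Aza\"is and C.~Delmas. Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices. arXiv:1911.02300.

\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor. \emph{Level sets and extrema of random processes and fields}. Wiley, Hoboken, NJ, 2009.

\bibitem{BCW} D.~Beliaev, V.~Cammarota and I.~Wigman. Two point function for critical points of a random plane wave. \emph{Int. Math. Res. Not.}, 2019(9):2661--2689. Statement numbers refer to arXiv:1704.04943.

\bibitem{BCW2} D.~Beliaev, V.~Cammarota and I.~Wigman. No repulsion between critical points for planar Gaussian random fields. \emph{Electron. Commun. Probab.}, 25, no.~82, 2020.

\bibitem{BMM} D.~Beliaev, M.~McAuley and S.~Muirhead. A central limit theorem for the number of excursion set components of Gaussian fields. arXiv:2205.09085.

\bibitem{Berry} M.~V.~Berry. Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A}, 10(12):2083--2091, 1977.

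\bibitem{GS} L.~Gass and M.~Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Related Fields}, 190:1167--1197, 2024.

\bibitem{Geyer} L.~Geyer. Sharp bounds for the valence of certain harmonic polynomials. \emph{Proc. Amer. Math. Soc.}, 136:549--555, 2008. arXiv:math/0510539.

\bibitem{KS} D.~Khavinson and G.~\'Swi\c{a}tek. On the number of zeros of certain harmonic polynomials. \emph{Proc. Amer. Math. Soc.}, 131:409--414, 2003.

\bibitem{LL} S.~Ladgham and R.~Lachi\`eze-Rey. Local repulsion of planar Gaussian critical points. arXiv:2209.04150.

\bibitem{LS} R.~Luce and O.~S\`ete. The index of singular zeros of harmonic mappings of anti-analytic degree one. arXiv:1701.03847.

\bibitem{Milnor} J.~Milnor. \emph{Dynamics in one complex variable}. Third edition. Princeton University Press, 2006.

\end{thebibliography}

\end{document}
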